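\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{introone}{Theorem \ref{thm:det}}
\newtheorem*{introtwo}{Theorem \ref{thm:rand}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Characterization of Group-Strategyproof\\ Facility Location in Strictly Convex Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Tang, Yu, and Zhao. In a strictly convex space of dimension at least two, every randomized, unanimous, translation-invariant, group-strategyproof mechanism for locating one facility is \emph{2-dictatorial}: its lottery always lies on the segment joining the reports of two fixed agents.

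Call an agent \emph{null} if she can never overturn the consensus of the others. We show that the non-null agents together control the output, and that there are at most two of them. The second fact comes from the observation that, among three agents, a move by one is a translate of a move by the other two. The companion theorem, that deterministic, unanimous, group-strategyproof mechanisms are dictatorial, follows from the same lemmas.
\end{abstract}

\section{Introduction}

In the single facility location game, $n$ agents report points of a normed space, and a mechanism responds with a point or a lottery over points. Each agent pays her expected distance to the facility. The mechanism is group-strategyproof when no coalition has a joint lie that strictly lowers the cost of each of its members.

Which mechanisms resist manipulation depends on the domain of preferences. Gibbard~\cite{Gibbard} treated lotteries over finitely many alternatives with unrestricted preferences. Moulin~\cite{Moulin} obtained the median voter schemes on the line, and Border and Jordan~\cite{BJ} carried them to higher dimensions. When agents may report arbitrary strictly convex single-peaked preferences, Dutta, Peters, and Sen~\cite{DPS} showed that unanimous mechanisms satisfying Gibbard's notion of strategyproofness are random dictatorships. Preferences given by one fixed norm form a much smaller domain and admit more mechanisms.

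Procaccia and Tennenholtz~\cite{PT} began the study of approximation in this game. Recent work on higher dimensions includes lower bounds for randomized mechanisms~\cite{Gomes,HI,NPS} and structure theorems for deterministic ones~\cite{Lin,Jia}. These papers concern individual strategyproofness.

For coalitions, Bordes, Laffond, and Le Breton~\cite{BLL} proved a dictatorship theorem for deterministic mechanisms in Euclidean space. Tang, Yu, and Zhao~\cite{TYZ} extended it to all strictly convex norms and proved the 2-dictatorship theorem for randomized mechanisms. Their paper is the closest earlier work, and it contains the only previous proof of the randomized theorem that we know of.

\subsection{Our Results}

We reprove both theorems of~\cite{TYZ} under their original hypotheses: any $n\ge 2$, any dimension $d\ge2$, any strictly convex norm, and no regularity assumption on the mechanism $f$.

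\begin{introone}
Every deterministic, unanimous, group-strategyproof mechanism is dictatorial.
\end{introone}

\begin{introtwo}
Every unanimous, translation-invariant, group-strategyproof mechanism is 2-dictatorial.
\end{introtwo}

Our main contribution is the proof of Theorem~\ref{thm:rand}. The proof in~\cite{TYZ} has three demanding stages. The first deforms an isosceles triangle by an adaptive sequence of moves, with a case analysis of how the lottery might jump between edges (Lemma 4.4 there). The second transports an approximate conclusion around and along rays, controls the growth of the error, and passes to a limit (Lemmas B.1, B.2, and 4.5 there). The third is an induction on $n$ with two further cases, which use the continuity of the centroid and the deterministic theorem.

Here the first stage becomes a single inequality, applied while one agent walks along a straight line. The second stage is not needed. The third becomes the one-paragraph Lemma~\ref{lem:decisive}, and the deterministic theorem is not used.

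\subsection{Our Techniques}

\subsubsection{Translating a Move}

Take three agents and suppose that the lottery lies on the edge between agents 1 and 2. Strategyproofness bounds the effect of a move on the mover's own cost, but it gives no direct bound for the other agents. With translation invariance, moving agent 3 by $v$ is equivalent to moving agents 1 and 2 by $-v$. Making these two moves one at a time shows that no cost can drop by more than $3\|v\|$ (Lemma~\ref{lem:shift}). This is the main new step. If no agent is null, it keeps the lottery on a very short edge while agent 3 walks far away, which is impossible.

The plan of keeping the lottery on one edge, and of examining a profile in which two agents have moved, comes from~\cite[Lemma 4.4]{TYZ}. That lemma does not assume translation invariance. Using the assumption at this point is what shortens the argument.

\subsubsection{Scale Reduction}

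We show that a null agent can be deleted from any decisive coalition. Hence the non-null agents form a decisive coalition, and it only remains to count them. Intersecting decisive coalitions is a classical device in proofs of Arrow's theorem~\cite{KS}, and a particular intersection of this kind occurs in the induction of~\cite{TYZ}. Merging agents into groups is used in both~\cite{BLL} and~\cite{TYZ}.

\subsubsection{Output Space Reduction}

We retain several elementary observations from~\cite{TYZ}, notably that a proper lottery must lie on a segment between two reports. Each is credited and proved where it appears.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ with $n\ge2$, and let $V=\R^d$ with $d\ge2$. The norm on $V$ is \emph{strictly convex}: $\|u+v\|=\|u\|+\|v\|$ holds only when one of $u,v$ is a nonnegative multiple of the other. We write $[a,b]$ for the segment from $a$ to $b$.

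A \emph{mechanism} $f$ assigns a lottery (a Borel probability measure on $V$) to each profile $\vx\in V^n$. We identify a point with the lottery concentrated on it, and call $f$ \emph{deterministic} if all its outputs are points. A lottery \emph{lies on} a set if it gives that set probability one. For a lottery $P$ and a profile $\vx$, put
\[
\|z-P\|=\E_{Y\sim P}\|z-Y\|,\qquad c_i(\vx)=\|x_i-f(\vx)\|.
\]
For $S\subseteq N$ and $z\in V$, the profile $(z_S,\vx_{-S})$ is obtained from $\vx$ by moving every member of $S$ to $z$. In the profile $(b_S,z_{-S})$, the members of $S$ are at $b$ and all other agents are at $z$.

\begin{definition}[Group-strategyproofness]
We call $f$ \emph{group-strategyproof} if, whenever $\vx$ and $\vx'$ agree outside a nonempty set $S$, some $i\in S$ has $\|x_i-f(\vx)\|\le\|x_i-f(\vx')\|$.
\end{definition}

\begin{definition}[Unanimity and translation invariance]
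We call $f$ \emph{unanimous} if $f(z,\dots,z)=z$ for all $z$. We call it \emph{translation-invariant} if $f(\vx+v)=f(\vx)+v$ for all $\vx$ and $v$, where $\vx+v=(x_1+v,\dots,x_n+v)$.
\end{definition}

\begin{definition}[Dictatorship and 2-dictatorship]
We call $f$ \emph{dictatorial} if there is an agent $i$ with $f(\vx)=x_i$ for all $\vx$. We call it \emph{2-dictatorial} if there are agents $i,j$ such that $f(\vx)$ lies on $[x_i,x_j]$ for all $\vx$.
\end{definition}

\begin{definition}[Decisive coalitions and null agents]
A set $S\subseteq N$ is \emph{decisive} if $f(z_S,\vx_{-S})=z$ for all $z$ and $\vx$. Agent $k$ is \emph{null} if $N\setminus\{k\}$ is decisive.
\end{definition}

\textbf{From now on, $f$ is unanimous and group-strategyproof.} Thus $N$ is decisive, while $\varnothing$ is not. Every output has a finite mean, since otherwise all agents would gain by reporting a common point. Given a partition of $N$ into nonempty groups, we can \emph{merge} each group into one agent whose report is copied to all its members. The merged mechanism is unanimous and group-strategyproof, and it is deterministic or translation-invariant whenever $f$ is.

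We use two standard facts about a lottery $P$ with mean $m$:
\begin{align}
\|a-P\|+\|b-P\|&\ge\|a-b\|, &&\text{with equality iff $P$ lies on $[a,b]$;}\label{eq:tri}\\
\|a-P\|&\ge\|a-m\|, &&\text{with equality iff $P$ lies on a ray from $a$.}\label{eq:jensen}
\end{align}
The first is the expectation of the triangle inequality. For the second, choose a linear functional $\lambda$ of norm one with $\lambda(m-a)=\|m-a\|$. Then $\E\|Y-a\|\ge\E\lambda(Y-a)=\|m-a\|$, and equality forces $\lambda(Y-a)=\|Y-a\|$ almost surely. Any two vectors on which $\lambda$ agrees with the norm give equality in the triangle inequality, so all such vectors lie on one ray. Conversely, the norm is affine along a ray from the origin.

\section{Deterministic Mechanisms}

All lemmas of this section except Lemma~\ref{lem:two} hold for randomized mechanisms, and we will use them again in Section~\ref{sec:rand}. We begin with two known consequences of the incentive constraints. For (a), see for example~\cite{Lu,Gomes}; part (b) is the cost continuity of~\cite[Lemma 3.4]{TYZ}.

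\begin{lemma}\label{lem:basic}
\textup{(a)} For all $S$, $z$, and $\vx$, we have $\|z-f(z_S,\vx_{-S})\|\le\|z-f(\vx)\|$.

\textup{(b)} If $\vx$ and $\vx'$ differ only in the report of agent $i$, then $|c_i(\vx)-c_i(\vx')|\le\|x_i-x_i'\|$.
\end{lemma}
\begin{proof}
If (a) failed, the members of $S$, all located at $z$, would gain by reporting as in $\vx$. For (b), we have $c_i(\vx)\le\|x_i-f(\vx')\|\le c_i(\vx')+\|x_i-x_i'\|$, and the same holds with $\vx$ and $\vx'$ exchanged.
\end{proof}

\subsection{Output Space Reduction}

A decisive coalition that occupies only two points confines the output to the segment between them. The argument is that of~\cite[Lemma 3.5]{TYZ}.

\begin{lemma}\label{lem:segment}
If $S$ is decisive and $x_i\in\{a,b\}$ for all $i\in S$, then $f(\vx)$ lies on $[a,b]$.
\end{lemma}
\begin{proof}
Otherwise $\alpha=\|a-f(\vx)\|$ and $\beta=\|b-f(\vx)\|$ are positive, and $\alpha+\beta>\|a-b\|$ by~\eqref{eq:tri}. The point $y=(\beta a+\alpha b)/(\alpha+\beta)$ then satisfies $\|a-y\|<\alpha$ and $\|b-y\|<\beta$. Every member of $S$ gains if they all report $y$.
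\end{proof}

Next, if the output has been pulled from $z$ toward $b$, then agents who move to a point nearer to $b$ cannot send it back to $z$.

\begin{lemma}\label{lem:pull}
Suppose that $f(\vx)$ lies on $[z,b]$ and $f(\vx)\ne z$. If $\|w-b\|<\|w-z\|$, then $f(w_T,\vx_{-T})\ne z$ for every $T\subseteq N$.
\end{lemma}
\begin{proof}
By convexity, every point of $[z,b]$ other than $z$ is strictly closer to $w$ than $z$ is. With Lemma~\ref{lem:basic}(a), this gives $\|w-f(w_T,\vx_{-T})\|\le\|w-f(\vx)\|<\|w-z\|$.
\end{proof}

\subsection{Base Case}

Whether a coalition can disturb a consensus at $z$ does not depend on where the coalition stands. This is a version of~\cite[Lemma A.1]{TYZ} for lotteries.

\begin{lemma}\label{lem:everywhere}
Fix $T\subseteq N$ and $z\in V$. If $f(b_T,z_{-T})=z$ for one point $b\ne z$, then this holds for every $b$.
\end{lemma}
\begin{proof}
Let $Q=\{b\ne z: f(b_T,z_{-T})\ne z\}$. By Lemma~\ref{lem:segment} with $S=N$ and Lemma~\ref{lem:pull}, if $b\in Q$ and $\|w-b\|<\|w-z\|$, then $w\in Q$. When $\|w-b\|<\frac12\|b-z\|$, this rule applies with $b$ and $w$ in either order. So membership in $Q$ is locally constant on $V\setminus\{z\}$, which is connected because $d\ge2$. As some point of this set is outside $Q$, we get $Q=\varnothing$. The case $b=z$ is unanimity.
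\end{proof}

\begin{lemma}\label{lem:two}
If $n=2$ and $f$ is deterministic, then $f$ is dictatorial.
\end{lemma}
\begin{proof}
Let $A=\{y: f(y,b)=y\text{ for all }b\}$ and $B=\{y: f(a,y)=y\text{ for all }a\}$. If $y=f(a,b)$, then $f(y,b)=f(a,y)=y$ by Lemma~\ref{lem:basic}(a). So Lemma~\ref{lem:everywhere} gives $y\in A$ when $y\ne b$, and $y\in B$ when $y\ne a$. In particular, agent 2 is a dictator if $A$ is empty, and agent 1 is a dictator if $B$ is empty.

Suppose that both sets are nonempty. Since $y=f(y,y')=y'$ for all $y\in A$ and $y'\in B$, their union is a single point. But for any $a\ne b$, the point $f(a,b)$ belongs to both $A\cup B$ and $[a,b]$. Two disjoint segments give a contradiction.
\end{proof}

\subsection{Scale Reduction}

The following lemma handles general $n$ in both theorems.

\begin{lemma}\label{lem:decisive}
The set $K$ of non-null agents is decisive. In particular, $K\ne\varnothing$.
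\end{lemma}
\begin{proof}
Since $N$ is decisive, it suffices to show that if $S$ is decisive and $k\in S$ is null, then $S\setminus\{k\}$ is decisive. Suppose instead that all members of $S\setminus\{k\}$ report $z$ in $\vx$, and yet $f(\vx)\ne z$. Let $b=x_k$. By Lemma~\ref{lem:segment}, $f(\vx)$ lies on $[z,b]$, so $b\ne z$. Choose $w$ off the line through $z$ and $b$ with $\|w-b\|<\|w-z\|$, and let $\vx'$ be obtained by moving all agents outside $S$ to $w$. By Lemma~\ref{lem:segment}, $f(\vx')$ lies on $[z,b]$ because $S$ is decisive, and on $[z,w]$ because $N\setminus\{k\}$ is decisive. Hence $f(\vx')=z$, contrary to Lemma~\ref{lem:pull}.
\end{proof}

\begin{theorem}\label{thm:det}
Every deterministic, unanimous, group-strategyproof mechanism is dictatorial.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:decisive}, some agent is non-null, say agent 1. The merged mechanism $g(a,b)=f(a,b,\dots,b)$ is dictatorial by Lemma~\ref{lem:two}. Its dictator is the first agent, since otherwise agent 1 would be null. For any $\vx$, let $y=f(\vx)$. Lemma~\ref{lem:basic}(a) gives $y=g(x_1,y)=x_1$.
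\end{proof}

\section{Randomized Mechanisms}\label{sec:rand}

By Lemmas~\ref{lem:segment} and~\ref{lem:decisive}, Theorem~\ref{thm:rand} will follow once we show that translation invariance allows at most two non-null agents.

\subsection{Output Space Reduction}

The next lemma and the idea of its proof are from~\cite[Lemma 4.1]{TYZ}.

\begin{lemma}\label{lem:edge}
If $f(\vx)$ is not a point, then it lies on $[x_i,x_j]$ for some $i\ne j$.
\end{lemma}
\begin{proof}
Let $P=f(\vx)$ have mean $m$, and let $I=\{i:\|x_i-P\|=\|x_i-m\|\}$. By~\eqref{eq:jensen}, the agents outside $I$ strictly prefer $m$ to $P$. So $I\neq\varnothing$, or else everyone would gain by reporting $m$. For each $i\in I$, the lottery $P$ lies on a ray from $x_i$. As $P$ is not a point, all these rays are contained in one line through $m$, and $x_i\ne m$ for $i\in I$.

If the agents of $I$ were all on one side of $m$ on this line, then moving $m$ slightly toward them would give a point that every agent strictly prefers to $P$, and they could all report it. Hence $m$ is strictly between $x_i$ and $x_j$ for some $i,j\in I$. Then $\|x_i-P\|+\|x_j-P\|=\|x_i-x_j\|$, and~\eqref{eq:tri} applies.
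\end{proof}

\subsection{Base Case}

We now take three agents. If the lottery lies between two of them, a small move by the third cannot lower anyone's cost by much.

\begin{lemma}\label{lem:shift}
Let $n=3$, let $f$ be translation-invariant, and suppose that $f(\vx)$ lies on $[x_1,x_2]$. If $\vx'=(x_1,x_2,x_3+v)$, then
\[
c_i(\vx')\ge c_i(\vx)-3\|v\|\qquad(i=1,2,3).
\]
\end{lemma}
\begin{proof}
For $i=3$, this follows from Lemma~\ref{lem:basic}(b). By symmetry, it remains to treat $i=2$. The profile $\vy=(x_1-v,x_2,x_3)$ differs from $\vx$ only in the report of agent 1. Its translate $\vy+v=(x_1,x_2+v,x_3+v)$ differs from $\vx'$ only in the report of agent 2. Using~\eqref{eq:tri}, translation invariance, and Lemma~\ref{lem:basic}(b) in turn, we get
\[
\|x_1-x_2\|-\|v\|\le c_1(\vy)+c_2(\vy)=c_1(\vy)+c_2(\vy+v)\le c_1(\vx)+c_2(\vx')+2\|v\|.
\]
Now substitute $\|x_1-x_2\|=c_1(\vx)+c_2(\vx)$.
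\end{proof}

To apply this, we start with a tiny triangle and pull away the vertex opposite the edge that carries the lottery. The conclusion is that of~\cite[Lemma 4.5]{TYZ}.

\begin{lemma}\label{lem:three}
If $n=3$ and $f$ is translation-invariant, then some agent is null.
\end{lemma}
\begin{proof}
Suppose that no agent is null. Let $\varphi_k(v)$ be the expected distance from the origin to the output when agent $k$ reports $v$ and the other two report $0$. By translation invariance, $\varphi_k(v)>0$ for some $v\ne0$, and hence for all $v\ne0$ by Lemma~\ref{lem:everywhere}. Lemma~\ref{lem:basic}(a) with $S=N\setminus\{k\}$, followed by a translation, gives
\begin{equation}\label{eq:floor}
\|z-f(\vx)\|\ge\varphi_k(x_k-z)\qquad\text{for all $\vx$, $z$, and $k$.}
\end{equation}
So if $x_1,x_2,x_3$ are not collinear, then $f(\vx)$ is not a point, and by Lemma~\ref{lem:edge} it lies on an edge of their triangle.

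Fix non-collinear points $p_1,p_2,p_3$. Choose $\eps\in(0,1)$ so that
\[
\eps\|p_i-p_j\|<\varphi_k(p_k-p_i)\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\]
After relabeling the agents and translating, we may assume that $f(\eps p_1,\eps p_2,\eps p_3)$ lies on $[\eps p_1,\eps p_2]$ and that $p_1=0$. Put $b=\eps p_2$ and $\vx^t=(0,b,tp_3)$ for $t\in[\eps,1]$. Call $t$ \emph{good} if $f(\vx^t)$ lies on $[0,b]$. Then $\eps$ is good. On the other hand, $1$ is not good, because~\eqref{eq:floor} gives $c_1(\vx^1)\ge\varphi_3(p_3)>\|b\|$. We obtain a contradiction by showing that every $t'$ within a fixed distance of a good $t$ is good.

For good $t$, the mean $m$ of $f(\vx^t)$ satisfies $\|m\|=c_1(\vx^t)$ and $\|m-b\|=c_2(\vx^t)$. By~\eqref{eq:floor}, it belongs to the compact set
\[
J=\{m\in[0,b]:\ \|m\|\ge\varphi_2(b),\ \|m-b\|\ge\varphi_1(-b)\},
\]
which does not depend on $t$ and contains neither $0$ nor $b$. Since $tp_3$ is off the line through $0$ and $b$, no point of $J$ is on $[0,tp_3]$ or $[b,tp_3]$. By strict convexity and compactness, there is $\eta>0$ such that
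\[
\|q-m\|+\|tp_3-m\|\ge\|q-tp_3\|+\eta\qquad\text{for all }q\in\{0,b\},\ m\in J,\ t\in[\eps,1].
\]

Let $t$ be good, and let $t'\in[\eps,1]$ satisfy $\delta:=\|t'p_3-tp_3\|<\eta/7$. Write $\vx=\vx^t$ and $\vx'=\vx^{t'}$. For $i=1,2$, Lemma~\ref{lem:shift}, inequality~\eqref{eq:jensen}, and the choice of $\eta$ give
\[
c_i(\vx')+c_3(\vx')\ge c_i(\vx)+c_3(\vx)-6\delta\ge\|x_i-x_3\|+\eta-6\delta\ge\|x_i'-x_3'\|+\eta-7\delta>\|x_i'-x_3'\|.
\]
By~\eqref{eq:tri}, $f(\vx')$ lies on neither of the edges at $x_3'$. It therefore lies on $[0,b]$, so $t'$ is good. Finitely many such steps lead from $\eps$ to $1$, which is the desired contradiction.
\end{proof}

\subsection{Scale Reduction}

\begin{theorem}\label{thm:rand}
Every unanimous, translation-invariant, group-strategyproof mechanism is 2-dictatorial.
\end{theorem}
\begin{proof}
Let $K$ be the set of non-null agents. If $|K|\ge3$, partition $N$ into three groups that each meet $K$, and merge them. By Lemma~\ref{lem:three}, one group $T$ satisfies $f(w_T,z_{-T})=z$ for all $w$ and $z$. Take $k\in T\cap K$. By Lemma~\ref{lem:basic}(a), the output remains $z$ when the members of $T\setminus\{k\}$ move to $z$. Thus $k$ is null, a contradiction.

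Hence $K\subseteq\{i,j\}$ for some agents $i\ne j$. Since $K$ is decisive by Lemma~\ref{lem:decisive}, Lemma~\ref{lem:segment} shows that $f(\vx)$ lies on $[x_i,x_j]$ for every $\vx$.
\end{proof}

The approximation bounds that~\cite{TYZ} derives from this theorem follow as they do there.

\begin{corollary}[\cite{TYZ}]
For $n\ge3$, a translation-invariant, group-strategyproof mechanism has approximation ratio at least $2$ for the maximum cost, and at least $n/2-1$ for the sum of the costs.
\end{corollary}
\begin{proof}
A finite ratio forces unanimity. Place the two dictators at $z$ and everyone else at a point $w$ with $\|w-z\|=1$. The output is $z$, with maximum cost $1$ and total cost $n-2$. The midpoint of $[z,w]$ has maximum cost $1/2$, and $w$ has total cost $2$.
\end{proof}

\section{Discussion and Open Problems}

The proof separates the roles of the hypotheses. The reduction to the non-null agents (Lemma~\ref{lem:decisive}) needs no translation invariance, which serves only to bound their number. Some such assumption is necessary, since Mechanism 2 of~\cite{TYZ} is unanimous and group-strategyproof but not 2-dictatorial. In that example the identity of the second dictator varies with the location of the first. It would be interesting to describe all mechanisms of this kind.

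Tang, Yu, and Zhao also ask whether the remaining agents can influence the lottery between the two dictators. We do not settle this. For three agents, Lemma~\ref{lem:shift} shows that the mean of the lottery is a $3$-Lipschitz function of the third agent's report, and the question includes whether this function must be constant.

\end{document}
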